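\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,sort]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pe}{\partial^{\mathrm{e}}}
\newcommand{\TV}{\mathrm{TV}}
\allowdisplaybreaks

\begin{document}

\title{\bf Necessary and sufficient conditions for fixed point characterizations of continuous probability distributions and for their stability}
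\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betsch and Ebner turned the explicit formula of the zero-bias distribution into a characterization of univariate densities that obey several regularity conditions. We determine, in every dimension, exactly which densities such a formula characterizes. Besides the existence of the expectations involved, the density has to be weakly differentiable and its positivity set has to be connected in a measure-theoretic sense. On an interval we also decide when approximate fixed points must be close to the target. For the real line this happens if, and only if, the score $\rho=p'/p$ is locally Riemann integrable and $\limsup_{|x|\to\infty}x\rho(x)<-1$. We further identify the densities that admit a linear bound in the Kolmogorov distance, and we compute the optimal constant. The results yield tests of fit that are uniformly consistent without any moment condition on the alternatives.
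\end{abstract}

\section{Introduction}

A random variable $Z$ is standard normal precisely when $\E[f'(Z)-Zf(Z)]=0$ for sufficiently many test functions $f$. This observation is the origin of Stein's method. \cite{GR97} recast it as a fixed point property: among the laws with mean zero and unit variance, only the normal law is invariant under the zero-bias transformation. For another density $p$, with score $\rho=p'/p$, the density approach of \cite{S86} and \cite{SDHR04} uses the identity
\begin{equation}\label{stein}
\E\big[f'(X)+\rho(X)f(X)\big]=0 .
\end{equation}
\cite{BE21} eliminated the test functions from (\ref{stein}). Their main theorem (Theorem 4.1 in the arXiv version) says that $X$ has density $p$ if, and only if, its distribution function satisfies
\begin{equation}\label{BE}
F_X(t)=\E\big[\rho(X)\,(t-X)\,\one\{X\le t\}\big],\quad t\in\R .
\end{equation}
They assume that (C1) $p$ is positive, continuous and piecewise continuously differentiable, that (C2) the function $|p'|\min\{P,1-P\}/p^2$ is bounded, where $P$ is the distribution function of $p$, and that (C3) $(1+|x|)\,p'(x)$ is integrable. The variable $X$ has to avoid the exceptional points of $p$ and to satisfy $\E[(1+|X|)|\rho(X)|]<\infty$. Their versions for other supports need boundary conditions as well, and they note that the arcsine law and some shifted Gamma laws are left out.

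The characterization has been used for estimation by \cite{BEK21}, who retain the regularity conditions, and it was carried over to discrete laws by \cite{BEN22}. Tests built on the density approach continue to appear, see \cite{BEK26}. In several dimensions, \cite{MRRS23} develop the density approach for densities with an open positivity set, and \cite{BSGM24} prove separation theorems for kernel Stein discrepancies with positive, differentiable targets. It is well known that the score cannot detect the weights of separated pieces of the support [see \cite{Z22}]. In analysis, the same uniqueness problem is studied for measures with a given logarithmic derivative. Sufficient conditions there involve local Lebesgue integrability of the score [see \cite{BR95} and \cite{B10}], and \cite{AKR97} relate extremal solutions with square integrable score to irreducible Dirichlet forms.

Our first result replaces (C1)--(C3) by conditions that are necessary and sufficient, and it does so in every dimension. Condition (C2), the boundary conditions and the prior restrictions on $X$ all disappear. For positive univariate densities, the sufficiency comes down to a linear differential equation. In higher dimensions the density may be discontinuous and may vanish on a dense set. The decisive property is then a form of the essential connectedness that \cite{CCDM17} introduced for rigidity problems in symmetrization.

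Data never satisfy (\ref{BE}) exactly, so one also wants to know whether a law that nearly satisfies it is near the target. \cite{G07} and \cite{PR11} give bounds of this kind, in terms of couplings, for the normal and the exponential law. For kernel Stein discrepancies, \cite{GM17} and \cite{BSGM24} give conditions under which convergence is controlled and others under which control fails. For the uniform distance between the two sides of (\ref{BE}) we obtain a single explicit criterion that is both necessary and sufficient. Conditions (C1)--(C3) do not imply it. We then show that a linear bound corresponds exactly to the bounded variation of a signed version of the function in (C2), and we find the best constant.

Section \ref{sec:not} lists our conditions, and Section \ref{sec:dens} describes all solutions of (\ref{stein}). Sections \ref{sec:whole} and \ref{sec:int} contain the characterizations on the whole space and on intervals. Stability is treated in Section \ref{sec:stab} and applied to testing in Section \ref{sec:gof}. The longer proofs are collected in the appendix.

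\section{Notation and regularity conditions}\label{sec:not}

Let $U\subset\R^d$ be open and connected, and let $p$ be an arbitrary Borel probability density on $U$. All random vectors take their values in $U$. We fix a Borel map $\rho=(\rho_1,\dots,\rho_d):U\to\R^d$, the candidate for the score, with the usual convention that $\rho=0$ almost everywhere (a.e.) on $\{p=0\}$. We put $\A f=\nabla f+\rho f$. An expectation is said to exist if it converges absolutely, and inequalities between vectors are read coordinatewise.

We write $\Leb^d$ for Lebesgue measure, $\Hd$ for Hausdorff measure (counting measure if $d=1$), and $W^{1,1}_{\rm loc}(U)$ for the locally integrable functions with locally integrable weak gradient. The essential boundary $\pe B$ of a Borel set $B$ consists of the points at which $B$ has neither Lebesgue density $0$ nor Lebesgue density $1$. We let $\tilde p(x)$ be the Lebesgue value of $p$ if $x\in U$ is a Lebesgue point, and $\tilde p(x)=0$ otherwise. The characterizations involve the following conditions.
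\begin{itemize}
\item[\bf(S1)] $p\in W^{1,1}_{\rm loc}(U)$ and $\nabla p=\rho\,p$ a.e.
\item[\bf(S2)] $\Hd\big(\pe B\cap\{\tilde p>0\}\big)>0$ for every Borel set $B\subset U$ with $0<\int_Bp<1$.
\item[\bf(S3)] If $U=\R^d$, then $\int_{\{x\le t\}}(t_j-x_j)\,|\rho_j(x)|\,p(x)\dd x<\infty$ for all $t$ and $j$. If $U=(L,R)$ with $L>-\infty$, then $\int_U\min\{x-L,R-x,1\}\,|\rho(x)|\,p(x)\dd x<\infty$.
\end{itemize}
For $d=1$ we take $U=(L,R)$ to be the real line, a half line $(L,\infty)$, or a bounded interval. The remaining case follows by reflection. Under (S1) we then work with the locally absolutely continuous version of $p$. Three further conditions concern stability on an interval.
\begin{itemize}
\item[\bf(S4)] $\rho$ is locally Riemann integrable on $U$, that is, locally bounded and a.e.\ continuous.
\item[\bf(S5)] $\liminf_{x\to e}(x-e)\rho(x)>-1$ at each finite endpoint $e$ of $U$, and $\limsup_{x\to e}x\rho(x)<-1$ at each infinite endpoint $e$.
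\item[\bf(S6)] $\kappa=\rho\,P(1-P)/p$ agrees a.e.\ with a function of bounded variation on $U$.
\end{itemize}

Besides the Sobolev inequality and Rellich's theorem, we use two standard facts.
\begin{itemize}
\item[\bf(F1)] If $w\in W^{1,1}_{\rm loc}(U)$, then $w^+\in W^{1,1}_{\rm loc}(U)$ with $\nabla w^+=\one\{w>0\}\nabla w$, and $\nabla w=0$ a.e.\ on $\{w=0\}$. Moreover, $\Hd$-a.e.\ point is a Lebesgue point of $w$, and a version of $w$ is locally absolutely continuous on a.e.\ line parallel to an axis [\cite{EG15}, Chapters 4 and 5].
\item[\bf(F2)] If $w\ge0$ is locally integrable and $V\subset U$ is open, the variation of $w$ in $V$ is
\[
|Dw|(V)=\int_0^\infty\Hd\big(V\cap\pe\{w>s\}\big)\dd s\in[0,\infty].
\]
This is the coarea formula [\cite{AFP00}, Theorem 3.40] combined with Federer's description of the perimeter [\cite{F69}, 4.5.6 and 4.5.11].
\end{itemize}

\begin{remark}\label{rem:conn}
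If $p$ is continuous, (S2) means that $\{p>0\}$ is connected. Indeed, a component of this open set has no boundary point in it. Conversely, if the set is connected and meets $\pe B$ in an $\Hd$-null set, then $\one_B$ is a.e.\ constant on it by (F2). For $d=1$, conditions (S1) and (S2) therefore say that $p$ is locally absolutely continuous with score $\rho$ and that $\{p>0\}$ is an interval.
\end{remark}

\section{The density approach identity}\label{sec:dens}

\begin{definition}
A random vector $X$, or its law, is called a \emph{solution} if
\begin{equation}\label{locint}
\E\big[|\rho(X)|\,\one\{X\in K\}\big]<\infty\quad\text{for every compact }K\subset U,
\end{equation}
and $\E[\A f(X)]=0$ for every $f\in C_c^\infty(U)$.
\end{definition}

The following theorem describes all solutions. It is proved in Appendix \ref{app:dens}.

\begin{theorem}\label{thm:dens}
The law $p\Leb^d$ is a solution if, and only if, (S1) holds. In that case there are finitely or countably many disjoint Borel sets $B_k\subset U$, with $\pi_k=\int_{B_k}p>0$ and $\sum_k\pi_k=1$, which have the following properties.
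\begin{itemize}
\item[(a)] A random vector is a solution if, and only if, it satisfies (\ref{locint}) and its law is a mixture of the densities $p\one_{B_k}/\pi_k$.
\item[(b)] A Borel set $B\subset U$ is a union of some of the $B_k$, up to a $p\Leb^d$-null set, if, and only if, $\Hd(\pe B\cap\{\tilde p>0\})=0$.
\end{itemize}
In particular, $p\Leb^d$ is the unique solution if, and only if, (S1) and (S2) hold.
\end{theorem}

The sets $B_k$ play the role of connected components. Related countable decompositions are known for sets of finite perimeter [\cite{ACMM01}] and for Schr\"odinger operators [\cite{OP20}].

\begin{example}[\textbf{A dense set of zeros}]
Let $d\ge2$, let $(x_k)$ be dense in $U=\R^d$, and put
\[
h(x)=\min\big\{1,\exp(1-|x|^{-d})\big\},\qquad p(x)\propto e^{-|x|^2}\prod_{k\ge1}h\big(2^k(x-x_k)\big).
\]
The gradient of the $k$th factor has $L^1$-norm of order $2^{-k(d-1)}$, so (S1) holds with $\rho=\nabla p/p$. There is no ball on which $p$ is essentially bounded away from zero, or on which $\log p$ is integrable. Nevertheless $p$ is the only solution. By the Borel--Cantelli lemma, a.e.\ line parallel to an axis misses all $x_k$ and meets only finitely many of the balls $\{|x-x_k|\le2^{-k}\}$. On such a line $p$ is positive and locally Lipschitz. If $q$ is the density of a solution, then $q/p$ is constant on a.e.\ line parallel to an axis, and hence $q=p$.
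\end{example}

\section{Distributions on the whole space}\label{sec:whole}

Let $U=\R^d$. We call $X$, or its law, a \emph{fixed point} if the expectations below exist and the joint distribution function of $X$ satisfies
\begin{equation}\label{fpd}
F_X(t)=\E\big[\rho_j(X)\,(t_j-X_j)\,\one\{X\le t\}\big],\quad t\in\R^d,\ j=1,\dots,d .
\end{equation}
For $d=1$ this is (\ref{BE}).

\begin{theorem}\label{thm:whole}
Let $p$ be any probability density on $\R^d$. Then $p\Leb^d$ is the unique fixed point if, and only if, (S1)--(S3) hold. Under (S1) alone, the fixed points are exactly those mixtures of the densities $p\one_{B_k}/\pi_k$ for which the expectations in (\ref{fpd}) exist.
\end{theorem}

The proof is in Appendix \ref{app:whole}. Remark \ref{rem:conn} gives the univariate case.

\begin{corollary}
Formula (\ref{BE}) characterizes a density $p$ on $\R$ if, and only if, $p$ has a locally absolutely continuous version with $p'=\rho p$ a.e., the set $\{p>0\}$ is an interval for this version, and $\int_{-\infty}^0|x\,p'(x)|\dd x<\infty$.
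\end{corollary}

This contains the main theorem of \cite{BE21}. It shows that (C2) can be dropped and that (C3) matters only in the left tail.

\begin{example}[\textbf{Exponential power distributions}]\label{ex:pow}
Let $p(x)\propto\exp(-|x|^\beta)$ with $0<\beta<1$. The score is unbounded near the origin, so (C2) fails. Still, (\ref{BE}) characterizes $p$, whichever value is assigned to $\rho(0)$.
\end{example}

Condition (S3) only expresses that the formula makes sense for the target. A weight removes it and also accommodates an arbitrary domain.

\begin{corollary}
Let $U\subset\R^d$ be open and connected, and assume (S1) and (S2). There is a smooth function $w:U\to(0,1]$ such that $X\sim p\Leb^d$ if, and only if, the following expectations exist and
\[
\E\big[w(X)\one\{X\le t\}\big]=\E\big[(\partial_jw+\rho_jw)(X)\,(t_j-X_j)\,\one\{X\le t\}\big],\quad t\in\R^d,\ j=1,\dots,d.
\]
\end{corollary}

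\begin{proof}
Take a locally finite partition of unity $\chi_k\in C_c^\infty(U)$ and put $w=\sum_k\varepsilon_k\chi_k$, with $\varepsilon_k\in(0,1]$ so small that $\sum_k\varepsilon_k\int(1+|x|)|\nabla(\chi_kp)|<\infty$. After normalization and extension by zero, $wp$ satisfies (S1)--(S3) on $\R^d$, with score $\rho+\nabla w/w$ on $U$. Apply Theorem \ref{thm:whole} to the law of $X$ reweighted by $w$.
\end{proof}

\section{Univariate distributions with semi-bounded or bounded support}\label{sec:int}

Let $U=(L,R)$. Put $\ell(t)=(t-L)/(R-L)$ if $U$ is bounded, and $\ell(t)=0$ otherwise. For $t,x\in U$ define
\[
g_t(x)=\begin{cases}\min\{x,t\}-t,& U=\R,\\ \min\{x,t\}-L-\ell(t)(x-L),& L>-\infty .\end{cases}
\]
The function $g_t$ is $1$-Lipschitz and vanishes at finite endpoints. We always use its left derivative $g_t'(x)=\one\{x\le t\}-\ell(t)$. Let $\mathcal P$ be the set of laws for which
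\[
T^X(t)=\ell(t)-\E\big[\rho(X)g_t(X)\big]
\]
exists for every $t\in U$, and call such a law a fixed point if $F_X=T^X$ on $U$. On the real line and on a half line this is the equation of \cite{BE21}. On a bounded interval it differs from theirs, which contains a boundary value of $p$. Here $g_t$ is the Green function of the interval, and neither boundary values nor the normalizing constant enter.

\begin{theorem}\label{thm:int}
Let $p$ be any probability density on $(L,R)$, where $L>-\infty$. Then $p\Leb^1$ is the unique fixed point if, and only if, (S1)--(S3) hold.
\end{theorem}

This is also proved in Appendix \ref{app:whole}. It covers both families that \cite{BE21} name as limitations of their results.

\begin{example}[\textbf{Beta distribution}]
For all $\alpha,\beta>0$, a random variable $X$ in $(0,1)$ has the Beta law with these parameters if, and only if,
\[
F_X(t)=t+\E\left[\Big(\frac{\beta-1}{1-X}-\frac{\alpha-1}{X}\Big)\big(\min\{X,t\}-Xt\big)\right],\quad0<t<1 .
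\]
The integrand is bounded, so the expectation always exists. The arcsine law is the case $\alpha=\beta=1/2$.
\end{example}

\begin{example}[\textbf{Shifted Gamma distribution}]
For all $k,\lambda>0$ and any $X>L$, the variable $X-L$ has the Gamma law with shape $k$ and scale $\lambda$ if, and only if,
\[
F_X(t)=\E\left[\Big(\frac1\lambda-\frac{k-1}{X-L}\Big)\big(\min\{X,t\}-L\big)\right],\quad t>L .
\]
Again no moment of $X$ is required.
\end{example}

\section{Stability of the characterizations}\label{sec:stab}

In this section and the next, $U=(L,R)$ is an interval of any of the three types, and $p$ is positive on $U$ and satisfies (S1) and (S3). Equivalently, $p\Leb^1$ is the unique fixed point and its support is the closure of $U$. For laws in $\mathcal P$ put
\[
\Delta(X)=\sup_{t\in U}\big|F_X(t)-T^X(t)\big|,\qquad d_K(X)=\sup_{t\in U}\big|F_X(t)-P(t)\big| .
\]
We call the characterization \emph{stable} if $\Delta(X_n)\to0$ implies $d_K(X_n)\to0$. As $P$ is continuous, the conclusion is the same as convergence in distribution.

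\begin{theorem}\label{thm:stab}
The characterization is stable if, and only if, (S4) and (S5) hold.
\end{theorem}

The proof is in Appendix \ref{app:stab}.

\begin{example}
The normal, Laplace, Cauchy, Gamma, Weibull, inverse Gaussian, log-normal, Burr and Beta laws satisfy (S4) and (S5) for all parameter values. The laws of Example \ref{ex:pow} violate (S4). The log-Cauchy density $1/(\pi x(1+\log^2x))$ on $(0,\infty)$ violates (S5), since $x\rho(x)\to-1$ at both ends. The smooth density
\[
p(x)\propto\exp\big(2\sin x-\sqrt{1+x^2}\big),\quad x\in\R,
\]
has a bounded score and is comparable to $e^{-|x|}$, so it satisfies (C1)--(C3). Its score changes sign arbitrarily far out, and hence its characterization is not stable.
\end{example}

For a quantitative statement, recall the classical solution
\[
f_z(x)=\frac{P(\min\{x,z\})-P(x)P(z)}{p(x)}
\]
of the Stein equation $\A f_z=\one\{\,\cdot\le z\}-P(z)$ [see, e.g., \cite{ES22}]. Let $\TV$ denote total variation on $U$.

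\begin{theorem}\label{thm:lin}
If $d_K(X)\le C\Delta(X)$ holds on $\mathcal P$ for some finite $C$, then (S6) holds. Conversely, under (S6) the score has a left-continuous version. For this version the inequality holds, and the smallest possible constant is
\[
C_p=\sup_{z\in U}\Big(\TV(f_z')+|f_z'(R-)|\,\one\{R=\infty\}\Big)<\infty ,
\]
where $f_z'$ is taken left-continuous.
\end{theorem}

The proof is in Appendix \ref{app:lin}. Condition (C2) amounts to the boundedness of $\kappa$. Thus the function that is irrelevant for uniqueness is the one that governs linear bounds.

\begin{example}[\textbf{Optimal constants}]
Suppose that $R=\infty$, that (S6) holds, and that $P/p$ and $(1-P)/p$ are convex. Then $f_z'$ is non-decreasing apart from a jump of size $-1$ at $z$, so
\[
C_p=\sup_z\big(2-f_z'(L+)+2f_z'(\infty)\big).
\]
This gives $C_p=2$ for the normal, logistic, Laplace and exponential laws. For the Cauchy law, $(1-P(x))/p(x)=(1+x^2)\operatorname{arccot}x$ has limiting slope $1$, and $C_p=\sup_z(3+P(z))=4$. In particular, the Kolmogorov distance of a standardized variable to the normal law is at most twice its Kolmogorov distance to its zero-bias law. This special inequality also follows from classical properties of $f_z$, and we do not claim it as new.
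\end{example}

\begin{example}[\textbf{Burr distribution}]\label{ex:burr}
Let $p(x)=ck\,x^{c-1}(1+x^c)^{-k-1}$ for $x>0$, with $c,k>0$. In terms of $y=x^c/(1+x^c)$,
\[
\kappa(x)=\big(c-1-c(k+1)y\big)\,\frac{1-(1-y)^k}{cky}.
\]
Both factors are bounded and monotone in $y\in(0,1)$, so (S6) holds.
\end{example}

\section{Applications to goodness-of-fit testing}\label{sec:gof}

Let $L>-\infty$, and consider the simple hypothesis that independent copies $X_1,\dots,X_n$ of $X$ have density $p$. With the empirical distribution function $\widehat F_n$, put
\[
\widehat T_n(t)=\ell(t)-\frac1n\sum_{i=1}^n\rho(X_i)g_t(X_i),\qquad K_n=\sup_{t\in U}\big|\widehat F_n(t)-\widehat T_n(t)\big| .
\]
Fix a level $\alpha\in(0,1)$, and reject if $K_n$ exceeds its $(1-\alpha)$-quantile $c_n$ under the hypothesis. Since $K_n$ is the value of $\Delta$ at the empirical law, Section \ref{sec:stab} applies to every sample. The alternative itself need not belong to $\mathcal P$.

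\begin{corollary}\label{cor:test}
\begin{itemize}
\item[(a)] Under (S4) and (S5), for each $\varepsilon>0$ the power tends to one uniformly over all laws on $U$ with $\sup|F_X-P|\ge\varepsilon$.
\item[(b)] Assume (S6), let $\rho$ be left-continuous, and let $\int_U\min\{x-L,R-x\}^2\rho(x)^2p(x)\dd x<\infty$. If $M_n\to\infty$, the power tends to one uniformly over all laws on $U$ with $\sup|F_X-P|\ge M_n/\sqrt n$.
\end{itemize}
\end{corollary}

The statistics that \cite{BE21} study on the half line use a weighted $L^2$-distance. For it the exact condition is more restrictive.

\begin{corollary}\label{cor:L2}
Let $U=(L,\infty)$, and let $w>0$ be continuous with $\int_U(1+t^2)w(t)\dd t<\infty$. The convergence $\int_U(F_{X_n}-T^{X_n})^2w\to0$ implies $d_K(X_n)\to0$ for all sequences in $\mathcal P$ if, and only if, (S4) holds, (S5) holds at $L$, and $\limsup_{x\to\infty}\rho(x)<0$.
\end{corollary}

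Both corollaries are proved in Appendix \ref{app:gof}. The weighted distance thus controls convergence to a Gamma law. It does not control convergence to a Burr law, for which the uniform distance even gives a linear bound by Example \ref{ex:burr}.

\section{Conclusions}

Three properties of the fixed point equation have been matched with exact conditions on the target: uniqueness with (S1)--(S3), stability with (S4) and (S5), and a linear bound with (S6). The first equivalence holds in every dimension and the other two on intervals. We have not treated stability in higher dimensions, nor tests with estimated parameters.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:dens}}\label{app:dens}

Let $\V=\{w\in W^{1,1}_{\rm loc}(U):\nabla w=\rho w\text{ a.e.}\}$.

\emph{Step 1: The solutions are the probability densities in $\V$.} If $\mu$ is a solution, its distributional gradient is the locally finite measure $\rho\mu$. The mollifications of $\mu$ are therefore bounded in $W^{1,1}$ on each ball with closure in $U$. By Rellich's theorem, $\mu$ has a density $q$, and then $\nabla q=\rho q$ is locally integrable. The converse is the definition of the weak gradient. This also proves the first assertion of the theorem. From now on assume (S1).

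\emph{Step 2: Invariant sets.} By (F1), the vector space $\V$ is closed under positive parts, and hence under maxima and minima. If $w_n\in\V$ converge a.e.\ and $|w_n|\le v\in\V$, the limit lies in $\V$, because $v$ and $|\rho|v$ are locally integrable. Consequently
\begin{equation}\label{cut}
v\one\{w>0\}=\lim_{n\to\infty}\min\{v,nw^+\}\in\V\qquad\text{for }v,w\in\V,\ v\ge0 .
\end{equation}
The same closure properties show that the Borel sets $B\subset U$ with $p\one_B\in\V$ form a $\sigma$-field $\mathcal I$. It contains the $p\Leb^d$-null sets.

Let $q\in\V$ be a density. By (\ref{cut}), $q\one\{p=0\}=q-q\one\{p>0\}$ belongs to $\V$. Its gradient is zero by our convention on $\rho$, so it is constant on $U$. It vanishes on $\{p>0\}$, and thus $q=0$ a.e.\ on $\{p=0\}$. Again by (\ref{cut}), $\{q>sp\}\in\mathcal I$ for each $s$. Hence $q/p$ is $\mathcal I$-measurable on $\{p>0\}$.

\emph{Step 3: The measure $p\Leb^d$ is purely atomic on $\mathcal I$.} Let $B_k$ be disjoint representatives of its at most countably many atoms, and put $N=\{p>0\}\setminus\bigcup_kB_k$. Fix $\varepsilon>0$ and a non-negative $\chi\in C_c^\infty(U)$ with support $K$. The set $N$ contains no atom, and $\Leb^d(\,\cdot\cap N\cap K)$ is finite and absolutely continuous with respect to $p\Leb^d$. So $N$ splits into finitely many sets $N_i\in\mathcal I$ with $\Leb^d(N_i\cap K)\le\varepsilon$. The function $w_i=\chi p\one_{N_i}$ has weak gradient $\one_{N_i}\nabla(\chi p)$. The inequalities of H\"older and Sobolev give
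\[
\|w_i\|_1\le\varepsilon^{1/d}\|w_i\|_{d/(d-1)}\le C_d\,\varepsilon^{1/d}\int_{N_i}|\nabla(\chi p)| ,
\]
where $d/(d-1)=\infty$ if $d=1$. Summing over $i$ and letting $\varepsilon\to0$, we get $\int_N\chi p=0$. As $\chi$ was arbitrary, $N$ is a null set.

It follows that $\mathcal I$ consists of the unions of the $B_k$, up to $p\Leb^d$-null sets, and that $q/p$ is a.e.\ constant on each $B_k$. Conversely, if a mixture satisfies (\ref{locint}), its partial sums lie in $\V$ and converge in $W^{1,1}_{\rm loc}(U)$. This proves (a).

\emph{Step 4: Proof of (b).} Put $w=p\one_B$. First let $B\in\mathcal I$. By (F1), $\Hd$-a.e.\ $x\in U$ is a Lebesgue point of both $p$ and $w$. If such a point has $\tilde p(x)>0$, the bound
\[
|\tilde p(x)\one_B-\tilde w(x)|\le|p-\tilde p(x)|+|w-\tilde w(x)|
\]
shows that it is a Lebesgue point of $\one_B$. The Lebesgue value of an indicator is $0$ or $1$, so $x\notin\pe B$.

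Now let $\Hd(\pe B\cap\{\tilde p>0\})=0$, and put $E_s=\{p>s\}$ for $s>0$. Take a Lebesgue point $x\in U$ of $p$ that lies neither in $\pe E_s$ nor in $\pe B\cap\{\tilde p>0\}$. If $E_s$ has density $0$ at $x$, so has $E_s\cap B$. If $E_s$ has density $1$ at $x$, then $\tilde p(x)\ge s$, so $B$ and therefore $E_s\cap B$ have density $0$ or $1$ there. Since $E_s\cap B=\{w>s\}$, we obtain $U\cap\pe\{w>s\}\subset\pe E_s$ up to an $\Hd$-null set. By (F2),
\[
|Dw|(V)\le|Dp|(V)=\int_V|\nabla p|\quad\text{for every open }V\subset U .
\]
Thus $Dw$ is a locally finite, absolutely continuous measure, and $w\in W^{1,1}_{\rm loc}(U)$. Applying (F1) to $w$ and to $p-w$ gives $\nabla w=\one_B\nabla p=\rho w$. Hence $B\in\mathcal I$.

By (b), condition (S2) says that there is only one atom. Each $p\one_{B_k}/\pi_k$ is a solution, so the last assertion follows from (a). \qed

\subsection{Proof of Theorems \ref{thm:whole} and \ref{thm:int}}\label{app:whole}

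Boundary terms vanish without further assumptions, for the following reason.

\begin{lemma}\label{lem:bd}
Let $q\ge0$ be integrable and locally absolutely continuous on $(L,R)$, with $\int|g_tq'|<\infty$. Then $g_tq$ tends to zero at both endpoints, and so $\int(g_t'q+g_tq')=0$.
\end{lemma}

\begin{proof}
The limits exist because $(g_tq)'$ is integrable. We have $|g_t(x)|\le|x-e|$ at a finite endpoint $e$, and $g_t(x)=O(|x|)$ at an infinite one. A non-zero limit would thus contradict the integrability of $q$.
\end{proof}

We claim that a law for which the relevant expectations exist is a fixed point if, and only if, it is a solution. Note that their existence implies (\ref{locint}).

Consider first an interval. For a finite measure $\mu$ that integrates every $\rho g_t$, put
\[
D_\mu(t)=\int\A g_t\dd\mu .
\]
If $\mu$ is the law of $X$, then $D_\mu=F_X-T^X$. A solution has a density $q\in\V$, so $D_\mu=0$ by Lemma \ref{lem:bd}. For the converse let $f\in C_c^\infty(U)$. As functions of $t$, both $g_t(x)-\min\{x,t\}$ and $g_t'(x)-\one\{x\le t\}$ are affine. Therefore $f(x)=-\int g_t(x)f''(t)\dd t$ and $f'(x)=-\int g_t'(x)f''(t)\dd t$. For $t$ in the support of $f$ we have $|g_t|\le C|g_{t_0}|$ with suitable $C$ and $t_0$, and Fubini's theorem yields
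\begin{equation}\label{dual}
\int\A f\dd\mu=-\int D_\mu(t)f''(t)\dd t .
\end{equation}
So a fixed point is a solution.

Now let $U=\R^d$. For a solution with density $q$, fix $t$ and $j$. By (F1) and Fubini's theorem, Lemma \ref{lem:bd} applies on a.e.\ line in direction $j$ with $x_i\le t_i$ for $i\ne j$. It gives $\int_{-\infty}^{t_j}q\dd x_j=\int_{-\infty}^{t_j}(t_j-x_j)\rho_jq\dd x_j$, and integration over these lines gives (\ref{fpd}). Conversely, for $f\in C_c^\infty(\R^d)$ put $\varphi=(-1)^d\partial_1\cdots\partial_d\partial_jf$. Then
\[
\int\one\{x\le t\}\varphi(t)\dd t=\partial_jf(x),\qquad\int(t_j-x_j)\one\{x\le t\}\varphi(t)\dd t=-f(x).
\]
Integrating (\ref{fpd}) against $\varphi$ gives $\E[\partial_jf(X)+\rho_j(X)f(X)]=0$. Fubini's theorem applies because $(t_j-x_j)\one\{x\le t\}$ is non-negative and non-decreasing in $t$. The claim is proved.

Condition (S3) says that the expectations exist for $p\Leb^d$. They then exist for each $p\one_{B_k}/\pi_k$ too. Both theorems now follow from Theorem \ref{thm:dens}. \qed

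\subsection{Proof of Theorem \ref{thm:stab}}\label{app:stab}

Fix $x_0\in U$. For an endpoint $e$ put $(c,s)=(e,1)$ if $e$ is finite and $(c,s)=(x_0,-1)$ otherwise, and let
\[
a(x)=1+(x-c)\rho(x).
\]
Then (S5) at $e$ means $\liminf_{x\to e}s\,a(x)>0$. By (S1) and the integrability of $p$,
\begin{equation}\label{end}
\big((x-c)p(x)\big)'=a(x)p(x)\ \text{ a.e.},\qquad\liminf_{x\to e}|x-c|\,p(x)=0 .
\end{equation}

\paragraph{Sufficiency.}
Let $\mu_n\in\mathcal P$ satisfy $\Delta_n=\|D_{\mu_n}\|_\infty\to0$. Passing to a subsequence, assume that $\mu_n\to\mu$ weakly on the compact interval $[L,R]$ of the extended line. We have to show $\mu=p\Leb^1$. By (\ref{dual}),
\begin{equation}\label{small}
\Big|\int\A f\dd\mu_n\Big|\le\Delta_n\|f''\|_1,\quad f\in C_c^\infty(U).
\end{equation}
For $f$ supported in a compact set $J\subset U$, this gives $|\int f'\dd\mu|\le\sup_J|\rho|\cdot\|f\|_\infty$. The derivative of $\mu$ on $U$ is therefore a locally finite measure, and $\mu$ is absolutely continuous on $U$. By (S4), $\A f$ is bounded and $\mu$-a.e.\ continuous, so $\int\A f\dd\mu=0$. Theorem \ref{thm:dens} shows that $\mu=\lambda p\Leb^1$ on $U$ for some $\lambda\in[0,1]$.

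It remains to exclude mass at an endpoint $e$. As in \cite{GM17}, we use a test function whose image under $\A$ has a fixed sign in the tail. Let $\chi:U\to[0,1]$ be smooth, equal to $1$ near $e$ and to $0$ near the other endpoint. Put $f(x)=(x-c)\chi(x)$ and $h=s\A f$. Near $e$ we have $h=sa\ge\gamma$ for some $\gamma>0$. So $h$ is bounded below, and $\int hp=s\int(fp)'=0$ by (\ref{end}).

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Put $\psi_N(x)=1-\psi(N|x-c|)$ if $e$ is finite, and $\psi_N(x)=\psi(|x-c|/N)$ otherwise. Then $f\psi_N\in C_c^\infty(U)$, and by scaling $\|(f\psi_N)''\|_1\le C$ for all large $N$. In both cases $sf\psi_N'\ge0$, so $s\A(f\psi_N)\ge\psi_Nh$. Letting $N\to\infty$ in (\ref{small}), we get $\int h\dd\mu_n\le C\Delta_n$ from Fatou's lemma.

Extend $h$ by $\gamma$ at $e$ and by $0$ at the other endpoint. It is then lower semicontinuous at $\mu$-a.e.\ point, and the portmanteau theorem gives
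\[
\gamma\,\mu(\{e\})=\int h\dd\mu\le\liminf_{n\to\infty}\int h\dd\mu_n\le0 .
\]
Hence $\lambda=1$.

\paragraph{Necessity.}
We construct finite measures $\mu_n$, with masses bounded away from zero, such that $\|D_{\mu_n}\|_\infty\to0$ while their normalizations do not converge to $p\Leb^1$. For $y\in U$ and $\eta\in\R$, let $\sigma(y,\eta)$ have the density $|\eta|\,p/p(y)$, restricted to $(y,R)$ if $\eta\ge0$ and to $(L,y)$ if $\eta<0$. Its mass is at most $|\eta|/p(y)$, and Lemma \ref{lem:bd} gives
\begin{equation}\label{sigma}
D_{\sigma(y,\eta)}(t)=-\eta\,g_t(y).
\end{equation}

\emph{Case 1: $\rho$ is not locally bounded.} Choose $y_n\to y\in U$ such that $|\rho(y_n)|\to\infty$ and $\rho(y_n)$ has a constant sign $\eta\in\{-1,1\}$. Put $\mu_n=|\rho(y_n)|^{-1}\delta_{y_n}+\sigma(y_n,\eta)$. Then $D_{\mu_n}(t)=g_t'(y_n)/|\rho(y_n)|\to0$ uniformly. The normalized measures converge to $p\Leb^1$ conditioned on one side of $y$.

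\emph{Case 2: $\rho$ is locally bounded, but not Riemann integrable on a compact interval $J\subset U$.} One of the two Darboux integrals differs from $\int_J\rho$. Suppose it is the upper one, the other case being symmetric. The upper step functions $\rho_n$ of the dyadic partitions of $J$ decrease to a bounded function $r$ with $\int_J(r-\rho)>0$. Put $r=\rho$ outside $J$, and
\[
q(x)=p(x)\exp\Big(\int_L^x(r-\rho)\Big).
\]
Then $q/p$ is bounded and not constant, and $q'=rq$. By Lemma \ref{lem:bd}, $\int(g_t'+rg_t)q=0$.

Let $\tau_n$ be the identity outside $J$, and let it map each cell of the $n$th partition to one point of that cell at which $\rho\ge\rho_n-1/n$. Then $\rho\circ\tau_n\to r$ boundedly on $J$, so $\eta_n=\int_J(\rho\circ\tau_n-r)q\to0$. Let $\mu_n$ be the sum of $\sigma(x_0,\eta_n)$ and the image of $q\Leb^1$ under $\tau_n$. With $\bar g_t=g_t-g_t(x_0)$, equation (\ref{sigma}) gives
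\[
D_{\mu_n}(t)=\int_J(g_t'\circ\tau_n-g_t')\,q+\int_J\big((\rho\bar g_t)\circ\tau_n-r\bar g_t\big)\,q .
\]
The first integrand is bounded and vanishes outside the cell that contains $t$. The functions $\bar g_t$ are $1$-Lipschitz and uniformly bounded on $J$. So both integrals tend to zero uniformly in $t$. But $\mu_n\to q\Leb^1$, which is not a multiple of $p\Leb^1$.

\emph{Case 3: $\rho$ is locally bounded, and (S5) fails at $e$.} For $x\ne c$ put $m_t(x)=(g_t(x)-g_t(c))/(x-c)$, so that $|m_t|\le1$, and put $H(x,t)=g_t'(x)-m_t(x)$. Then
\begin{equation}\label{split}
\A g_t(x)-\rho(x)g_t(c)=H(x,t)+a(x)m_t(x).
\end{equation}
Since $g_t(x)-\min\{x,t\}$ is affine in $x$,
\begin{equation}\label{H}
|H(x,t)|=\Big|\one\{x\le t\}-\frac{\min\{x,t\}-\min\{c,t\}}{x-c}\Big|\le\frac{|t-c|}{|x-c|}\,\one\big\{|t-c|\le|x-c|\big\}.
\end{equation}

Let $V\subset U$ be an open interval with endpoint $e$. If $e$ is infinite, assume $|x-c|\ge1$ on $V$. Let $\mathcal M$ consist of all $m_t$ and, if $e$ is infinite, also of $x\mapsto1/(x-c)$. This family is bounded by $1$ and equicontinuous at each point of $V$. We claim that for every $\varepsilon>0$ there is a probability measure $\nu$ on at most two points of $V$ with
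\begin{equation}\label{block}
\Big|\int a\,u\dd\nu\Big|\le\varepsilon\quad\text{for all }u\in\mathcal M .
\end{equation}
If $|a(x)|\le\varepsilon$ at some $x\in V$, take $\nu=\delta_x$. Otherwise $sa$ takes a negative value on $V$, because (S5) fails. It also takes a positive value, for otherwise $|x-c|\,p(x)$ would increase towards $e$, contrary to (\ref{end}). The sets $\{a<0\}$ and $\{a>0\}$ cover $V$, so they have a common boundary point in $V$. Choose $x,y$ near that point with $a(x)<0<a(y)$, and weight them so that $\int a\dd\nu=0$. Then $|\int au\dd\nu|\le a(y)|u(y)-u(x)|$. As $a$ is locally bounded, (\ref{block}) holds once $x$ and $y$ are close enough to the boundary point.

Now let intervals $V_n$ of this kind shrink to $e$. Applying the claim to successively smaller intervals, choose $\nu_1,\dots,\nu_n$ in $V_n$, with $\varepsilon=1/n$, such that the distances to $c$ of points from different $\nu_i$ differ by a factor of at least $2$. By (\ref{H}),
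\[
\sum_{i=1}^n\int|H(x,t)|\,\nu_i(\mathrm{d}x)\le1+\tfrac12+\tfrac14+\dots=2\quad\text{for every }t .
\]
Put $\bar\nu_n=n^{-1}\sum_i\nu_i$. If $e$ is finite, then $g_t(c)=0$, and we take $\mu_n=\bar\nu_n$. If $e$ is infinite, we take $\mu_n=\bar\nu_n+\sigma(x_0,\eta_n)$ with $\eta_n=\int\rho\dd\bar\nu_n$. Here $|\eta_n|\le2$, by (\ref{block}) and $\rho=(a-1)/(x-c)$. In both cases (\ref{sigma}), (\ref{split}) and (\ref{block}) give $\|D_{\mu_n}\|_\infty\le3/n$. The total mass of $\mu_n$ lies between $1$ and $1+2/p(x_0)$, and $\mu_n(V_n)\ge1$. So the normalized measures are not tight on $U$. \qed

\subsection{Proof of Theorem \ref{thm:lin}}\label{app:lin}

We have $\rho f_z=\kappa b_z$, where
\[
b_z(x)=\min\Big\{\frac{1-P(z)}{1-P(x)},\frac{P(z)}{P(x)}\Big\}
\]
is continuous, unimodal, at most $1$, and bounded away from zero. Since
\begin{equation}\label{fz}
f_z'=\one\{\,\cdot\le z\}-P(z)-\kappa b_z\quad\text{a.e.},
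\end{equation}
for each $z$ the function $f_z'$ has a version of bounded variation if, and only if, (S6) holds. In that case $\kappa$, and with it $\rho$, has a left-continuous version. The right-hand side of (\ref{fz}) is then left-continuous, and $\TV(\kappa b_z)\le\TV(\kappa)+2\sup|\kappa|$ shows that $C_p<\infty$.

\paragraph{Lower bound.}
Let $\psi$ be smooth on $U$, zero near $L$ and constant near $R$, the constant being zero if $R<\infty$. Let $u$ be the primitive of $\psi''/p$ with $\int up=0$. It is bounded, so for small $\varepsilon>0$ the function $p(1+\varepsilon u)$ is the density of some $X$ with law in $\mathcal P$. If $f$ is one of the functions $g_t$ or $f_z$, then $(fp)'$ is integrable and $fp$ vanishes at both endpoints. Hence
\[
\E[\A f(X)]=\varepsilon\int(fp)'u=-\varepsilon\int f\psi''=\varepsilon\int f'\psi' .
\]
For $f=g_t$ this reads $F_X(t)-T^X(t)=\varepsilon\psi(t)$, and for $f=f_z$ it reads $F_X(z)-P(z)=\varepsilon\int f_z'\psi'$. An inequality $d_K\le C\Delta$ thus forces $|\int f_z'\psi'|\le C\|\psi\|_\infty$ for all such $\psi$. So $f_z'$ has a version of bounded variation, and (S6) holds. Moreover,
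\[
\int f_z'\psi'=f_z'(R-)\psi(R-)-\int\psi\dd f_z' ,
\]
and taking the supremum over $\|\psi\|_\infty\le1$ and over $z$ gives $C\ge C_p$.

\paragraph{Upper bound.}
Assume (S6) with $\rho$ left-continuous, and let $\Delta(X)<\infty$. Write $D=F_X-T^X$ and $f=f_z$. Now (\ref{fz}) holds at every point, so $F_X(z)-P(z)=\E[\A f(X)]$. There is a finite signed measure $\nu$ on $U$, of total variation $\TV(f')$, such that
\begin{equation}\label{nu}
f'(x)=f'(R-)+\int\one\{x\le t\}\,\nu(\mathrm{d}t),\quad x\in U .
\end{equation}
If $L$ is finite, the Lipschitz function $f$ satisfies $f(L+)=0$. Otherwise $(\log P)'=(1-P(z))/f$ would be bounded near $L$, although $P(L+)=0$. In the same way, $f(R-)=0$ if $R$ is finite.

Let $U$ be bounded. Integrating (\ref{nu}) over $U$ gives $f'(R-)=-\int\ell\dd\nu$. Therefore $f'=\int g_t'\,\nu(\mathrm{d}t)$ and $f=\int g_t\,\nu(\mathrm{d}t)$. Since $0\le g_t(x)\le\min\{x-L,R-x\}$, Fubini's theorem gives $\E[\A f(X)]=\int D\dd\nu$, which is at most $C_p\Delta(X)$ in absolute value.

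Let $R=\infty$. As $f\ge0$, we have $f'(\infty)\ge0$. So $\rho f\to-P(z)-f'(\infty)<0$ at infinity, and $\rho<0$ on some half line $(M,\infty)$ with $M>0$. If $U=\R$, dominated convergence on $\{X\le M\}$ and monotone convergence on $\{X>M\}$ give
\[
T^X(t)/t=\E\big[\rho(X)(1-X/t)^+\big]\longrightarrow\E[\rho(X)]\in[-\infty,\infty),\quad t\to\infty .
\]
Since $T^X$ is bounded, $\rho(X)$ is then integrable with mean zero. Put $c=0$ if $U=\R$, and $c=L$ otherwise. In both cases
\[
D(t)=F_X(t)+\E\big[\rho(X)\big(\min\{X,t\}-\min\{c,t\}\big)\big].
\]
As $D$ is bounded, monotone convergence on $\{X>M\}$ shows that $\rho(X)(X-c)$ is integrable and that $D(\infty)=1+\E[\rho(X)(X-c)]$. By (\ref{nu}),
\[
f(x)=f(c)+f'(\infty)(x-c)+\int\big(\min\{x,t\}-\min\{c,t\}\big)\,\nu(\mathrm{d}t).
\]
The constant $f(c)$ does not contribute to $\E[\A f(X)]$, since either $f(c)=0$ or $\E[\rho(X)]=0$. The last integrand is bounded by $|x-c|$, so Fubini's theorem gives
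\[
F_X(z)-P(z)=f'(\infty)D(\infty)+\int D\dd\nu .
\]
This is again at most $C_p\Delta(X)$ in absolute value. \qed

\subsection{Proof of Corollaries \ref{cor:test} and \ref{cor:L2}}\label{app:gof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Each $g_t$ is a minimum of two affine functions and depends continuously on $t$. So $\{\rho g_t\}$ is a pointwise measurable VC-subgraph class, with envelope $|\rho(x)|\min\{x-L,R-x\}$. Such a class is Glivenko--Cantelli if its envelope is integrable, and Donsker if its envelope is square integrable [\cite{VW96}, Sections 2.4--2.6]. Under (S4) and (S5) the envelope is $p\Leb^1$-integrable, because $ap$ has a fixed sign near each endpoint and is integrable there by (\ref{end}). Under the hypothesis, $\widehat F_n$ and $\widehat T_n$ both have mean $P$. Hence $c_n\to0$ in (a), and $c_n=O(n^{-1/2})$ in (b).

For every law of $X$ we have $\mathbb P(\|\widehat F_n-F_X\|_\infty>r)\le2e^{-2nr^2}$ [\cite{M90}]. In (a), Theorem \ref{thm:stab} provides $\delta>0$ such that $\|\widehat F_n-P\|_\infty\ge\varepsilon/2$ implies $K_n\ge\delta$. The power is thus at least $1-2e^{-n\varepsilon^2/2}$ as soon as $c_n<\delta$. In (b), Theorem \ref{thm:lin} gives $K_n\ge\|\widehat F_n-P\|_\infty/C_p$. The power is thus at least $1-2e^{-M_n^2/2}$ as soon as $2C_pc_n\sqrt n<M_n$.
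\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Suppose that the weighted distance controls convergence. It is at most a multiple of $\Delta$, so (S4) and (S5) hold by Theorem \ref{thm:stab}. In particular $\rho<0$ near infinity. If $\rho(x_n)\to0$ along a sequence $x_n\to\infty$, then
\[
|D_{\delta_{x_n}}(t)|\le\one\{t\ge x_n\}+|\rho(x_n)|(t-L)
\]
tends to zero in $L^2(w)$, which is a contradiction.

For the converse, note that on $(L,\infty)$ identity (\ref{dual}) holds for every smooth $f$ that satisfies $f(L+)=0$, is constant near infinity, and has $f''\in C_c^\infty(U)$. Indeed, the two integral representations of $f$ and $f'$ used for (\ref{dual}) remain valid. If $D_{\mu_n}\to0$ in $L^2(w)$, then $\int\A f\dd\mu_n\to0$ for all such $f$, while $\int(\A f)p=0$. The sufficiency proof in Appendix \ref{app:stab} now applies without the truncation $\psi_N$, with $h=\A\big((x-L)\chi\big)$ at $L$ and $h=-\A\chi$ at infinity.
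\end{proof}

\begin{thebibliography}{}

\bibitem[Albeverio et~al.(1997)]{AKR97}
Albeverio, S., Kondratiev, Y.~G., and R\"ockner, M. (1997). Ergodicity of $L^2$-semigroups and extremality of Gibbs states. {\em Journal of Functional Analysis}, 144:394--423.

\bibitem[Ambrosio et~al.(2001)]{ACMM01}
Ambrosio, L., Caselles, V., Masnou, S., and Morel, J.-M. (2001). Connected components of sets of finite perimeter and applications to image processing. {\em Journal of the European Mathematical Society}, 3:39--92.

\bibitem[Ambrosio et~al.(2000)]{AFP00}
Ambrosio, L., Fusco, N., and Pallara, D. (2000). {\em Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.

\bibitem[Barp et~al.(2024)]{BSGM24}
Barp, A., Simon-Gabriel, C.-J., Girolami, M., and Mackey, L. (2024). Targeted separation and convergence with kernel discrepancies. {\em Journal of Machine Learning Research}, 25. arXiv:2209.12835.

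\bibitem[Betsch and Ebner(2021)]{BE21}
Betsch, S. and Ebner, B. (2021). Fixed point characterizations of continuous univariate probability distributions and their applications. {\em Annals of the Institute of Statistical Mathematics}, 73:31--59. arXiv:1810.06226.

\bibitem[Betsch et~al.(2021)]{BEK21}
Betsch, S., Ebner, B., and Klar, B. (2021). Minimum $L^q$-distance estimators for non-normalized parametric models. {\em Canadian Journal of Statistics}, 49:514--548.

\bibitem[Betsch et~al.(2022)]{BEN22}
Betsch, S., Ebner, B., and Nestmann, F. (2022). Characterizations of non-normalized discrete probability distributions and their application in statistics. {\em Electronic Journal of Statistics}, 16:1303--1329.

\bibitem[Bhati et~al.(2026)]{BEK26}
Bhati, D., Ebner, B., and Khandelwal, S. (2026). Testing the Pareto law through a Stein-Laplace characterization. arXiv:2611.22932.

\bibitem[Bogachev(2010)]{B10}
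Bogachev, V.~I. (2010). {\em Differentiable Measures and the Malliavin Calculus}. American Mathematical Society.

\bibitem[Bogachev and R\"ockner(1995)]{BR95}
Bogachev, V.~I. and R\"ockner, M. (1995). Regularity of invariant measures on finite and infinite dimensional spaces and applications. {\em Journal of Functional Analysis}, 133:168--223.

\bibitem[Cagnetti et~al.(2017)]{CCDM17}
Cagnetti, F., Colombo, M., De~Philippis, G., and Maggi, F. (2017). Essential connectedness and the rigidity problem for Gaussian symmetrization. {\em Journal of the European Mathematical Society}, 19:395--439.

\bibitem[Ernst and Swan(2022)]{ES22}
Ernst, M. and Swan, Y. (2022). Distances between distributions via Stein's method. {\em Journal of Theoretical Probability}, 35:949--987.

\bibitem[Evans and Gariepy(2015)]{EG15}
Evans, L.~C. and Gariepy, R.~F. (2015). {\em Measure Theory and Fine Properties of Functions}, revised edition. CRC Press.

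\bibitem[Federer(1969)]{F69}
Federer, H. (1969). {\em Geometric Measure Theory}. Springer.

\bibitem[Goldstein(2007)]{G07}
Goldstein, L. (2007). $L^1$ bounds in normal approximation. {\em The Annals of Probability}, 35:1888--1930.

\bibitem[Goldstein and Reinert(1997)]{GR97}
Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\em The Annals of Applied Probability}, 7:935--952.

\bibitem[Gorham and Mackey(2017)]{GM17}
Gorham, J. and Mackey, L. (2017). Measuring sample quality with kernels. In {\em Proceedings of the 34th International Conference on Machine Learning}, pages 1292--1301.

\bibitem[Massart(1990)]{M90}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\em The Annals of Probability}, 18:1269--1283.

\bibitem[Mijoule et~al.(2023)]{MRRS23}
Mijoule, G., Rai\v{c}, M., Reinert, G., and Swan, Y. (2023). Stein's density method for multivariate continuous distributions. {\em Electronic Journal of Probability}, 28. arXiv:2101.05079.

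\bibitem[Orsina and Ponce(2020)]{OP20}
Orsina, L. and Ponce, A.~C. (2020). On the nonexistence of Green's function and failure of the strong maximum principle. {\em Journal de Math\'ematiques Pures et Appliqu\'ees}, 134:72--121.

\bibitem[Pek\"oz and R\"ollin(2011)]{PR11}
Pek\"oz, E.~A. and R\"ollin, A. (2011). New rates for exponential approximation and the theorems of R\'enyi and Yaglom. {\em The Annals of Probability}, 39:587--608.

\bibitem[Stein(1986)]{S86}
Stein, C. (1986). {\em Approximate Computation of Expectations}. Institute of Mathematical Statistics.

\bibitem[Stein et~al.(2004)]{SDHR04}
Stein, C., Diaconis, P., Holmes, S., and Reinert, G. (2004). Use of exchangeable pairs in the analysis of simulations. In {\em Stein's Method}, IMS Lecture Notes -- Monograph Series 46, pages 1--25.

\bibitem[van~der Vaart and Wellner(1996)]{VW96}
van~der Vaart, A.~W. and Wellner, J.~A. (1996). {\em Weak Convergence and Empirical Processes}. Springer.

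\bibitem[Zhang et~al.(2022)]{Z22}
Zhang, M., Key, O., Hayes, P., Barber, D., Paige, B., and Briol, F.-X. (2022). Towards healing the blindness of score matching. arXiv:2209.07396.

\end{thebibliography}

\end{document}
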